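# Rigorous separation of Fortuin–Kasteleyn percolation from magnetic order in the random-bond Ising model

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the three-dimensional $\pm1$ random-bond Ising model indicate that Fortuin–Kasteleyn (FK) clusters percolate above the magnetic ordering temperature for every concentration $p>0$ of antiferromagnetic bonds. We prove this separation for an explicit range of $p$ in every dimension $d\ge2$. On the cubic lattice the range is $0.363\le p\le0.637$, which includes the standard spin glass. For large $d$ its lower end is $1/(8d)+O(d^{-2})$, so every fixed $0<p<1$ is covered in high enough dimension. The main step is a comparison theorem valid on every finite graph and for every choice of signs: FK clusters are stochastically at least as connected as independent percolation with bond probability $1-e^{-\beta|J|}$. This constant is optimal. Within the stated range we also prove that correlations between FK bonds decay exponentially at the percolation transition. The limit $p\to0$ at fixed $d$ remains open.

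## I. Introduction

In an Ising ferromagnet, magnetic order has a geometric meaning. The FK clusters [1] percolate exactly at the Curie point [2], and the Swendsen–Wang and Wolff algorithms [3,4] owe their efficiency to this fact. Frustration breaks the link. In simulations of the three-dimensional spin glass, the clusters percolate far above the ordering temperature [5].

The random-bond Ising model interpolates between these cases. Spins $\sigma_i=\pm1$ on the $d$-dimensional hypercubic lattice have energy

$$H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j .\tag{1}$$

The couplings are independent, equal to $-1$ with probability $p$ and to $+1$ otherwise. For $d=3$, numerical work puts the boundary between ferromagnetic and spin-glass ground states at $p_c=0.222(5)$ [6]. Fajen, Hartmann and Young [7] found numerically that the percolation temperature $T_{\rm FK}$ exceeds the ordering temperature for all $p>0$. They measured the exponents of ordinary percolation and suggested that FK bonds have only short-range correlations. Münster and Weigel [8] have since extended the simulations to clusters built from several replicas.

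Much less has been proved. De Santis and Gandolfi [9] showed by a Peierls-type argument that FK clusters percolate at sufficiently low temperature for all signs. For $p=1/2$ there are also lower bounds on disorder-averaged conditional bond probabilities [9,10]. On the Nishimori line, gauge symmetry makes the averaged bonds independent [11,12], and information-percolation bounds [13] control the spin correlations. This separates the two transitions along that one line. Gandolfi, Newman and Stein [14] characterise magnetic order through signed FK connections.

The closest result is due to Pei [15] and concerns the two-replica "blue" clusters for symmetric disorder. He proves that they percolate while the spin-glass susceptibility is finite, for large $d$ and, with computer assistance, for $7\le d\le12$. We know of no earlier proof that FK percolation precedes ordering in two or three dimensions away from the Nishimori line.

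Here we prove two bounds. Let $p_{\rm B}$ be the threshold of independent (Bernoulli) bond percolation on $\mathbb Z^d$, and let $\mu$ be the connective constant. For every $p$,

$$T_{\rm FK}\ge T_{\rm B}:=-\frac1{\ln(1-p_{\rm B})}.\tag{2}$$

There is neither ferromagnetic nor spin-glass order above the temperature $T_*$ defined by

$$\tanh\frac1{T_*}=\Big\{\mu\,\big(1+(2d-2)(1-2p)^2\big)\Big\}^{-1/2}.\tag{3}$$

Published bounds on $p_{\rm B}$ and $\mu$ then give $T_*<T_{\rm B}$ for a range of $p$ in every dimension. For the cubic spin glass we obtain $T_{\rm SG}\le2.015$ and $T_{\rm FK}\ge2.343$. We do not reach the small concentrations simulated in Ref. [7].

Section II defines the quantities studied and provides two lemmas. Section III proves the two bounds and combines them. Section IV summarises the results and lists what is left open.

## II. Methods

We need FK clusters on an arbitrary finite graph, with multiple edges and loops allowed and with nonzero real couplings $K_e$. For model (1), $K_e=\beta J_e$ with $\beta=1/T$. For an edge $e=ij$ write $\sigma_e=\sigma_i\sigma_j$, and call $e$ *satisfied* if $K_e\sigma_e>0$.

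Given the spins, each satisfied edge is opened independently with probability $1-e^{-2|K_e|}$, and all other edges are closed. With $n_e=1$ for open edges and $n_e=0$ for closed ones, the joint weight [16] is

$$W(\sigma,n)=\prod_{e:\,n_e=0}e^{-2|K_e|}\prod_{e:\,n_e=1}\big(1-e^{-2|K_e|}\big)\,\mathbf 1\{K_e\sigma_e>0\}.\tag{4}$$

The clusters of open edges form a partition $\Pi$ of the vertices. A function $f(\Pi)$ is *increasing* if merging two blocks never lowers it. Examples are the indicator that two sites are connected, the size of the largest cluster, and the mean size of the cluster flipped in a Wolff step.

Averages over (4) are written $\langle\cdot\rangle$ and disorder averages $[\,\cdot\,]$. We put $\|X\|=[X^2]^{1/2}$ and

$$s=1-2p,\qquad t=\tanh\beta .$$

Let $\Lambda_r=\{-r,\dots,r\}^d$ and $\partial\Lambda_r=\Lambda_r\setminus\Lambda_{r-1}$. We use the following quantities, the first two on periodic lattices of $N=L^d$ sites.

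- The percolation probability is $\theta=\inf_r\liminf_{L\to\infty}[\mathrm{Prob}(0\leftrightarrow\partial\Lambda_r)]$. The temperature $T_{\rm FK}$ is the supremum of those $T$ with $\theta>0$.
- The spin-glass susceptibility is $\chi_{\rm SG}=\sum_j[\langle\sigma_0\sigma_j\rangle^2]$. The temperature $T_{\rm mag}$ is the infimum of those $T$ above which $\chi_{\rm SG}$ stays bounded as $L\to\infty$.
- $\theta_{\rm B}(g)$ is the probability that the origin lies in an infinite cluster of Bernoulli percolation with bond probability $g$.
- $c_n$ is the number of $n$-step self-avoiding walks from the origin of $\mathbb Z^d$, so that $\mu=\lim c_n^{1/n}$.

The replica overlap $q$ and the magnetisation $m$ satisfy $[\langle q^2\rangle]=\chi_{\rm SG}/N$ and, by the Cauchy–Schwarz inequality, $[\langle m^2\rangle]\le(\chi_{\rm SG}/N)^{1/2}$. Hence the spin-glass temperature $T_{\rm SG}$ and the Curie temperature $T_c$ are both at most $T_{\rm mag}$.

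The first lemma says that frustration cannot disfavour all edges at once.

**Lemma 1.** *In a finite graph with at least one edge and no loops, some edge is satisfied with probability at least $1/2$.*

*Proof.* The function $\psi(\lambda)=\ln\sum_\sigma\exp(\lambda\sum_eK_e\sigma_e)$ is convex. As there are no loops, $\psi'(0)=0$. Therefore $\psi'(1)=\sum_eK_e\langle\sigma_e\rangle\ge0$, and at least one term is nonnegative. ∎

The second lemma averages over biased signs.

**Lemma 2.** *Let $g$ map $\{\pm1\}^k$ into a Hilbert space, with $g(-a)=-g(a)$. Suppose that flipping coordinate $i$ changes $g$ by at most $2b_i$ in norm. If the $a_i$ are independent signs of mean $s$, then*

$$\mathbb E\|g(a)\|^2\le\big(1+(k-1)s^2\big)\sum_{i=1}^kb_i^2 .\tag{5}$$

*Proof.* Since $\|g\|^2$ is even, we may assume $s\ge0$. Form a random set $B$ by including each index independently with probability $s$. Put $a_i=1$ on $B$, and let the remaining coordinates $a'$ be uniform. This gives $a$ the required law.

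Condition on $B$. The Poincaré (Efron–Stein) inequality on the cube bounds the variance of $g$ by $\sum_{i\notin B}b_i^2$. Since $g$ is odd and $-a'$ has the same law as $a'$, the conditional mean is

$$\mathbb E_{a'}\,g(1_B,a')=\tfrac12\,\mathbb E_{a'}\big\{g(1_B,a')-g(-1_B,a')\big\}.$$

Its norm is at most $\sum_{i\in B}b_i$. Adding the variance to the squared mean and averaging over $B$ gives

$$\mathbb E\|g\|^2\le\mathbb E_B\Big\{\sum_{i\notin B}b_i^2+\Big(\sum_{i\in B}b_i\Big)^2\Big\}=\sum_ib_i^2+s^2\sum_{i\ne j}b_ib_j .$$

The inequality $2b_ib_j\le b_i^2+b_j^2$ now yields (5). ∎

## III. Results

### A. Lower bound on the percolation temperature

A frustrated cycle is never completely open. The FK bonds therefore cannot dominate any Bernoulli process of positive density bond by bond. We compare the cluster partitions instead, and use Lemma 1 to choose the order in which edges are examined.

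**Theorem 1.** *Take any finite graph with couplings of arbitrary signs. Let $\mathbb E_{\rm B}$ denote Bernoulli percolation on it with edge probabilities $1-e^{-|K_e|}$. For every increasing $f$,*

$$\langle f(\Pi)\rangle\ge\mathbb E_{\rm B}\,f(\Pi).\tag{6}$$

*Proof.* **Step 1.** We first prove (6) with the smaller probabilities

$$r_e=\tfrac12\big(1-e^{-2|K_e|}\big).$$

We use induction on the number of edges, simultaneously for all graphs, couplings and increasing functions. With no edges there is nothing to prove. A loop contributes to (4) a factor independent of the spins, and it affects $\Pi$ in neither model. It can therefore be deleted.

If the graph $G$ has no loops, choose an edge $e=uv$ as in Lemma 1. It is open with probability $\pi\ge r_e$. The two conditional laws can be read off from (4).

- Given that $e$ is closed, its factor is constant. The remaining variables follow (4) on the graph $G-e$.
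- Given that $e$ is open, $\sigma_v=\operatorname{sgn}(K_e)\,\sigma_u$. Eliminating $\sigma_v$ gives (4) on the contracted graph $G/e$. The couplings formerly at $v$ are multiplied by $\operatorname{sgn}K_e$, which leaves their moduli unchanged.

A partition of the vertices of $G/e$ is a partition of those of $G$ with $u$ and $v$ in the same block. So $f$ is increasing on both smaller graphs.

Let $B_0$ and $B_1$ be the Bernoulli expectations of $f$, with probabilities $r$, given that $e$ is closed or open respectively. Then $B_1\ge B_0$. The induction hypothesis gives

$$\langle f\rangle\ge(1-\pi)B_0+\pi B_1\ge(1-r_e)B_0+r_eB_1 ,$$

and the right side is the Bernoulli expectation on $G$.

**Step 2.** Replace every edge by $\ell$ parallel copies with coupling $K_e/\ell$. The spin distribution is unchanged. The copies of $e$ are satisfied exactly when $e$ is, and then at least one of them opens with probability $1-e^{-2|K_e|}$. So the law of $\Pi$ is unchanged too.

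Apply Step 1 to the new graph. In the Bernoulli model, at least one copy of $e$ is open with probability

$$1-\Big(\frac{1+e^{-2|K_e|/\ell}}2\Big)^{\ell}\ \longrightarrow\ 1-e^{-|K_e|}\qquad(\ell\to\infty).$$

Bernoulli expectations on a finite graph are continuous in the edge probabilities, so (6) follows. ∎

The constant cannot be improved for general graphs. Take any graph and replace each edge by two parallel edges with couplings $K$ and $-K$. Exactly one edge of each pair is satisfied, whatever the spins. The pairs are then open independently with probability $1-e^{-2|K|}$, and (6) is an equality.

**Corollary 1.** *For every realisation of the signs and every Gibbs state of (1) on $\mathbb Z^d$, the origin lies in an infinite FK cluster with probability at least $\theta_{\rm B}(1-e^{-\beta})$. Also $\theta\ge\theta_{\rm B}(1-e^{-\beta})$, so (2) holds.*

*Proof.* Consider a Gibbs state, or a finite system containing $\Lambda_r$. Condition on the spins $\tau$ outside $\Lambda_{r-1}$. Merge $\partial\Lambda_r$ into one vertex with spin $+1$, and give each edge from $i\in\Lambda_{r-1}$ to $j\in\partial\Lambda_r$ the coupling $\beta J_{ij}\tau_j$.

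By spin-flip symmetry, releasing the spin of the merged vertex does not change the law of the open edges. Theorem 1 therefore bounds the conditional probability of $0\leftrightarrow\partial\Lambda_r$ from below by its Bernoulli value, which is at least $\theta_{\rm B}(1-e^{-\beta})$. Average over $\tau$ and let $r\to\infty$. The bound is positive whenever $T<T_{\rm B}$. ∎

### B. Upper bound on the ordering temperature

We remove one spin at a time, as in the self-avoiding-walk bounds of Fisher [17] and Weitz [18]. Mean-square cavity estimates for symmetric disorder go back to Fröhlich and Zegarliński [19]. The version in Ref. [15] reaches $\beta\approx0.741/\sqrt{2d}$, or about $0.30$ for $d=3$. We need to pass $\beta=0.427$ and to allow biased signs.

Let $G$ be a finite subgraph of $\mathbb Z^d$, or of a periodic lattice with $L\ge3$, carrying the random couplings of (1). Add a term $\sum_ih_i\sigma_i$ to $-\beta H$, with arbitrary nonrandom fields $h$. Fix a function $F$ of the spins in a set $A$, with $|F|\le1$. The *influence* of a site $y$ on $F$ is

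$$I(G,h,y)=\tfrac12\big(\langle F\mid\sigma_y=1\rangle-\langle F\mid\sigma_y=-1\rangle\big).$$

It does not depend on $h_y$. Put

$$w=t^2\big(1+(2d-2)s^2\big).$$

**Theorem 2.** *For all $G$, $h$ and $y$,*

$$\|I(G,h,y)\|^2\le2\sum_{\gamma}w^{|\gamma|}.\tag{7}$$

*The sum runs over self-avoiding walks in $G$ that start at $y$ and stop on first reaching $A$, and $|\gamma|$ is the number of steps.*

*Proof.* Let $M(G,y)=\sup_h\|I(G,h,y)\|^2$. If $y\in A$, then $M\le1$.

Suppose $y\notin A$, and let $z_1,\dots,z_k$ be its neighbours. For $a\in\{\pm1\}^k$, let $u(a)$ be the thermal average of $F$ on $G-y$ with the field at each $z_i$ increased by $\beta a_i$. We regard $u(a)$ as an element of the Hilbert space of functions of the couplings of $G-y$. Then

$$I(G,h,y)=g(J_{yz_1},\dots,J_{yz_k}),\qquad g(a)=\tfrac12\big(u(a)-u(-a)\big).$$

The map $g$ is odd, and the signs $J_{yz_i}$ are independent of the couplings of $G-y$.

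Now fix all coordinates of $a$ except $a_i$. Conditioning on $\sigma_{z_i}$ shows that

$$u(a)=X+\langle\sigma_{z_i}\rangle\,I(G-y,h',z_i).$$

Here $X$ does not depend on $a_i$, and $h'$ is a nonrandom field. Moreover $\langle\sigma_{z_i}\rangle=\tanh(\eta+\beta a_i)$, where $\eta$ does not depend on $a_i$. For every real $\eta$,

$$0\le\tanh(\eta+\beta)-\tanh(\eta-\beta)=\frac{2\sinh2\beta}{\cosh2\eta+\cosh2\beta}\le2t .$$

Flipping $a_i$ therefore changes $u$, and hence $g$, by at most $2t\,M(G-y,z_i)^{1/2}$ in norm. Lemma 2 gives

$$M(G,y)\le t^2\big(1+(k-1)s^2\big)\sum_{i=1}^kM(G-y,z_i).\tag{8}$$

Iterate (8), stopping each branch when it reaches $A$ or has no neighbours left. In the latter case the influence is zero. The branches are self-avoiding, because visited sites are removed. At the first step $k\le2d$, and the prefactor is at most $2w$. At all later steps $k\le2d-1$, and it is at most $w$. This proves (7). ∎

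**Corollary 2.** *Let $T>T_*$. There are constants $C,c>0$, independent of the system size, such that the following hold.*

*(a) In zero field, $[\langle\sigma_x\sigma_y\rangle^2]\le Ce^{-c|x-y|}$ and $\chi_{\rm SG}\le2\sum_nc_nw^n<\infty$. In particular $T_{\rm mag}\le T_*$.*

*(b) For almost every realisation, the Gibbs measures in growing boxes converge. The limit is the same for free boundaries, periodic boundaries, and any sequence of boundary spins chosen independently of the couplings.*

*(c) On a periodic lattice, FK bonds $e,f$ at distance $R$ satisfy*

$$\big\|\langle n_en_f\rangle-\langle n_e\rangle\langle n_f\rangle\big\|+\big|[\langle n_en_f\rangle]-[\langle n_e\rangle][\langle n_f\rangle]\big|\le Ce^{-cR}.$$

*Proof.* By (3), $T>T_*$ means $\mu w<1$. A self-avoiding walk on the periodic lattice lifts to one on $\mathbb Z^d$, so there are at most $c_n$ walks of length $n$ from any site. Hence (7) gives

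$$\|I(G,h,y)\|\le Ce^{-c\operatorname{dist}(y,A)}\tag{9}$$

uniformly in $G$ and $h$. For $F=\sigma_x$ and $h=0$, the influence equals $\langle\sigma_x\sigma_y\rangle$. Thus (9), together with the sum of (7) over $x$, proves (a).

Next we delete an edge $b=uv$ that is disjoint from $A$. The four conditional averages $\langle F\mid\sigma_u,\sigma_v\rangle$ are the same in $G$ and $G-b$. So deleting $b$ changes $\langle F\rangle$ by at most the difference between the largest and smallest of them.

Changing $\sigma_u$ at fixed $\sigma_v$ changes the conditional average by twice an influence in $G-v$. The extra fields in that influence come from the couplings at $v$, which are independent of those of $G-v$. We may condition on them and apply (9). The same holds with $u$ and $v$ exchanged. After adjusting $C$,

$$\big\|\langle F\rangle_G-\langle F\rangle_{G-b}\big\|\le Ce^{-c\operatorname{dist}(b,A)}.\tag{10}$$

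Boundary spins chosen independently of the couplings act as fields independent of the interior couplings, so (10) covers them too.

For (b), fix a local $F$ and delete, one at a time, the $O(r^{d-1})$ edges leaving $\Lambda_r$. By (10), the average of $F$ in any of the larger systems differs from its free-boundary average in $\Lambda_r$ by $O(r^{d-1}e^{-cr})$ in norm. Take $r$ proportional to the system size, and also compare successive free boxes. All these errors are summable, which gives almost sure convergence to a common limit.

For (c), note that given the spins, the $n_e$ are independent with means $\frac12(1-e^{-2\beta})(1+J_e\sigma_e)$. Delete the edges leaving two disjoint boxes around $e$ and $f$, each of radius proportional to $R$. By (10), the averages $\langle\sigma_e\rangle$, $\langle\sigma_f\rangle$ and $\langle\sigma_e\sigma_f\rangle$ change by exponentially small amounts in norm. After the deletion, the two boxes have independent spins and independent couplings, so both covariances vanish. ∎

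### C. Separation of the two transitions

Define

$$t_{\rm B}=\tanh\frac1{T_{\rm B}}=\frac{1-(1-p_{\rm B})^2}{1+(1-p_{\rm B})^2}.$$

**Theorem 3.** *Let $d\ge2$ and suppose that*

$$Q:=\mu\,t_{\rm B}^2\,\big(1+(2d-2)(1-2p)^2\big)<1 .\tag{11}$$

*Then*

$$T_{\rm mag}\le T_*<T_{\rm B}\le T_{\rm FK}.$$

*For $T_*<T<T_{\rm B}$ the FK clusters percolate while the spin correlations decay exponentially. The bond correlations decay exponentially at $T_{\rm FK}$ and in a neighbourhood of it.*

*Condition (11) holds in the ranges given in the first three rows of Table I. There is also a constant $C_0$ such that, for all large $d$, it holds whenever*

$$\min(p,1-p)\ge\frac1{8d}+\frac{C_0}{d^2}.\tag{12}$$

**Table I.** Ranges of $p$ in which FK percolation strictly precedes magnetic order. The last column bounds $Q$ throughout the range. The first three rows are unconditional, and the last row assumes $p_{\rm B}\le1/4$.

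| $d$ | $p_{\rm B}\le$ | $\mu\le$ | $t_{\rm B}\le$ | $T_{\rm FK}\ge$ | range of $p$ | $Q<$ |
|---|---|---|---|---|---|---|
| $2$ | $1/2$ | $2.6792$ | $3/5$ | $1.442$ | $[0.433,\,0.567]$ | $0.9992$ |
| $3$ | $0.3473$ | $4.7387$ | $0.40251$ | $2.343$ | $[0.363,\,0.637]$ | $0.9984$ |
| $\ge4$ | $1-4^{-1/d}$ | $2d-1$ | $\tanh\frac{\ln4}d$ | $d/\ln4$ | $[0.4,\,0.6]$ | $0.965$ |
| $3$, conditional | $1/4$ | $4.7387$ | $7/25$ | $3.476$ | $[0.175,\,0.825]$ | $0.9994$ |

*Proof.* Condition (11) is equivalent to $T_*<T_{\rm B}$. The first assertions are then Corollaries 1 and 2. It remains to check (11).

For $d=2$ and $d=3$ we use the rigorous bounds $\mu\le2.6792$ and $\mu\le4.7387$ [20]. We also use $p_{\rm B}=1/2$ for the square lattice [21] and $p_{\rm B}\le2\sin(\pi/18)<0.3473$ for the cubic lattice [22]. At the ends of the two ranges, $|s|=0.134$ and $|s|=0.274$. Substitution gives the first two rows.

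For $d\ge4$ we use Theorem 1 of Gomes, Pereira and Sanchis [22]. Put $d_i=\lfloor(d+i)/3\rfloor$ for $i=0,1,2$. That theorem gives $p_{\rm B}\le g$ whenever the numbers $g_i=1-(1-g)^{d_i}$ satisfy

$$g_0+g_1+g_2-g_0g_1g_2\ge1 .$$

For $g=1-4^{-1/d}$ this condition becomes $\sum_i4^{d_i/d}\le5$. It holds because the $d_i/d$ are at most $1/2$ and sum to $1$, and because $4^x\le1+2x$ on $[0,1/2]$.

Now take $|s|\le1/5$ and use $\mu\le2d-1$. For $d=4$ we have $t_{\rm B}\le1/3$, so $Q\le\frac79\cdot\frac{31}{25}<0.965$. For $d\ge5$,

$$Q\le\frac{(2d-1)(2d+23)(\ln4)^2}{25\,d^2}.$$

The right side decreases with $d$ and is below $0.914$ at $d=5$. This gives the third row.

Finally, put $z=2d$. Hara and Slade [23] proved that $p_{\rm B}=z^{-1}+z^{-2}+O(z^{-3})$. It follows that $t_{\rm B}=z^{-1}+\frac32z^{-2}+O(z^{-3})$. Using $\mu\le z-1$ and $s^2=1-4p(1-p)$, we obtain

$$Q\le\Big(1+\frac1z+O(z^{-2})\Big)\Big(1-\frac{z-2}{z-1}\,4p(1-p)\Big).$$

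This is less than $1$ under (12), if $C_0$ is large enough. ∎

The gap is explicit. On the cubic lattice, (3) gives $T_{\rm mag}\le2.015$ at $p=0.5$ and $T_{\rm mag}\le2.195$ at $p=0.4$. Both are to be compared with $T_{\rm FK}\ge2.343$.

For fixed $0<p\le1/2$ and $d\to\infty$, we have $T_{\rm B}=2d+O(1)$ and $T_*\le2d(1-2p)+o(d)$. Hence

$$T_{\rm FK}-T_{\rm mag}\ge4dp-o(d).$$

For $d=3$, the range is limited largely by the weak rigorous bound on $p_{\rm B}$. Ball [24] obtained the $99.9999\%$ confidence interval $[0.2485,0.2490]$ for this threshold, which is a statistical statement and not a proof. If one accepts only that $p_{\rm B}\le1/4$, the last row of Table I applies. It covers the whole spin-glass range $p_c<p\le1/2$ and the ferromagnetic range down to $p=0.175$. The corresponding bound $T_{\rm FK}\ge3.476$ is within $12\%$ of the value $3.934(3)$ measured at $p=1/2$ [7].

## IV. Summary

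We have proved that the FK clusters of any zero-field Ising model with pair interactions, however frustrated, are at least as connected as Bernoulli percolation with bond probability $1-e^{-\beta|J|}$. This bounds $T_{\rm FK}$ from below for every $p$ and every realisation of the disorder.

Combined with a mean-square bound for biased couplings, it shows that FK percolation sets in strictly above the magnetic ordering temperature for a range of $p$ in every dimension $d\ge2$. The range includes the three-dimensional spin glass and tends to all of $0<p<1$ as $d\to\infty$. Within it, the bond correlations at the percolation transition are short-ranged, as Ref. [7] suggested.

Three questions remain open here.

1. **Small $p$ at fixed $d$.** Theorem 1 ignores the signs, so it cannot follow $T_{\rm FK}$ up to the pure Curie point as $p\to0$. That limit seems to require a comparison with the critical ferromagnet.
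2. **Universality.** Short-range bond correlations support the percolation universality class found in Ref. [7], but they do not prove that the exponents agree.
3. **Disorder-dependent boundaries.** Corollary 1 holds for all Gibbs states, whereas Corollary 2 covers only boundary conditions chosen independently of the couplings.

Any better rigorous upper bound on $p_{\rm B}$ for the cubic lattice would widen the three-dimensional range directly through (11).
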